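\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Q}{\mathrm{Quot}_{[s]}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Zn}{Z^{\mathrm{nil}}}

\begin{document}

\title{A short proof of the irreducibility of punctual Quot schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction.}

Consider a closed point $s$ of a smooth complex projective surface $S$, and
integers $r,d\geq 1$. The quotients of $\Oo_S^{\oplus r}$ which have length
$d$ and support $\{s\}$ form a closed subset of Grothendieck's Quot scheme
\cite{G}. We give this subset its reduced structure and denote it by
$\Q(r,d)$. The purpose of this note is to give an elementary proof of the
following result of Baranovsky \cite{Ba1} and of Ellingsrud and Lehn
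\cite{EL}.

\medskip

\noindent\textbf{Main Theorem.} \emph{The scheme $\Q(r,d)$ is irreducible,
and its dimension is $rd-1$.}

\medskip

The case $r=1$ is Brian\c con's theorem on the punctual Hilbert scheme
(\cite{Br}, see also \cite{I}). Both \cite{Ba1} and \cite{EL} start from this
case, and go on by a deformation of matrices and by an induction on $r$ and
$d$, respectively. The case $r=1$ in turn has a proof by induction using
blow-ups and incidence varieties \cite{ES}. Another, outlined in \cite{Ba1},
uses a cell decomposition and Lazarsfeld's theorem on ramification loci. One
can also deduce the Main Theorem from the irreducibility of the variety $N$ of
pairs of commuting nilpotent $d\times d$ matrices. This was derived from
Brian\c con's theorem in \cite{Ba2}. It was then proved directly by Basili
\cite{Bas}, through a detailed study of Jordan forms, and by Premet \cite{P},
through $\mathfrak{sl}_2$-triples and Bala--Carter theory.

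We assume none of these results, and we treat all $r$ at once. We show that a
dense open subset of $N$ is locally cut out by $d-1$ traces in an explicit
irreducible variety of dimension $(d^2-1)+(d-1)$. Every component of $N$ then
has dimension at least $d^2-1$, and only one Jordan type leaves room for such
a component. Besides linear algebra and the universal property of the Quot
scheme, we use only Wedderburn's theorem, Krull's height theorem and the
theorem on dimensions of fibers.

\medskip

\noindent\textbf{Remark.} The trace equations are a matrix form of those of
Haiman \cite{H}. He combined them with Brian\c con's theorem to show that the
punctual Hilbert scheme is a local complete intersection in the universal
family. Our contribution is to use them in the opposite direction, to prove
irreducibility. The plan of comparing a lower bound for components with an
upper bound for strata is that of \cite[\S 1]{Ba1}, with the traces taking the
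place of Lazarsfeld's theorem. Steps 1 and 2 in the proof of Lemma
\ref{lower} adapt the Motzkin--Taussky argument for commuting matrices
\cite{MT}, in the form given by Guralnick \cite{Gu}. The trace argument uses
characteristic zero, whereas \cite{P} proves the irreducibility of $N$ in
every characteristic.

\section{Pairs of a given Jordan type.}

Let $V=\C^d$ and
$$
N=\{(x,y)\in\End(V)^2 \;:\; xy=yx,\ x^d=y^d=0\}.
$$
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_k>0)$ of $d$, let
$N_\lambda\subset N$ be the locally closed subset where $x$ has Jordan type
$\lambda$. By a \emph{nonconstant monomial} we mean one of the maps
$(x,y)\mapsto x^iy^j$ with $i+j\geq1$.

The facts in the next lemma are known (cf. \cite[Lemma 2.3]{Ba1}, \cite{Ba2},
\cite[Lemma 2.3]{Bas}, \cite[2.1]{P}). We include complete proofs.

\begin{lemma}\label{strata}
Let $\lambda$ be a partition of $d$ with $k$ parts. Then

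(i) $N_\lambda$ is irreducible;

(ii) $\dim N_\lambda\leq d^2-k$;

(iii) there are $d-1$ nonconstant monomials whose values at some point of
$N_\lambda$ are linearly independent.
\end{lemma}

\begin{proof}
Fix a nilpotent $x$ of type $\lambda$. Let $Z\subset\End(V)$ be the algebra
of operators commuting with $x$, and $\Zn\subset Z$ the closed subset of
nilpotent elements.

(i) The radical $J$ of $Z$ is a nilpotent ideal, so an element of $Z$ is
nilpotent if and only if its image in $Z/J$ is. By Wedderburn's theorem $Z/J$
is a product of matrix algebras. Hence $\Zn$ is isomorphic to the product of
the vector space $J$ and the nilpotent cones of these algebras. Each cone is
irreducible, being the image under conjugation of
$GL_n\times\{\text{strictly upper triangular matrices}\}$ for some $n$. Thus
$\Zn$ is irreducible, and so is the image $N_\lambda$ of $GL(V)\times\Zn$
under $(g,y)\mapsto(gxg^{-1},gyg^{-1})$.

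(ii) Decompose $V$ into $k$ Jordan blocks for $x$. The operators which are
scalar on each block form a $k$-dimensional linear subspace of $Z$, and its
intersection with $\Zn$ is $\{0\}$. Therefore $\dim\Zn\leq\dim Z-k$. The
first projection maps $N_\lambda$ onto the conjugacy class of $x$, which has
dimension $d^2-\dim Z$, and its fibers are isomorphic to $\Zn$. Adding the
two dimensions gives (ii).

(iii) Consider the $d$ monomials $\xi^i\eta^{j-1}$ with $1\leq j\leq k$ and
$0\leq i<\lambda_j$. All the other monomials span an ideal
$I\subset\C[\xi,\eta]$. Multiplication by $\xi$ and $\eta$ on
$\C[\xi,\eta]/I\simeq V$ defines a point of $N_\lambda$. At this point our
$d$ monomials give linearly independent operators, as one sees by applying
them to $1$. Discard the constant monomial.
\end{proof}

Since $N$ is the finite union of the irreducible sets $N_\lambda$,
\emph{every irreducible component of $N$ is the closure of some $N_\lambda$}.

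\section{Proof of the Main Theorem.}

We first pass from quotients to matrices by the usual construction
(\cite{N} for $r=1$, \cite{Ba1} in general). Let $U\subset N\times V^r$ be
the open set of tuples $(x,y,v_1,\dots,v_r)$ for which the vectors
$x^iy^jv_l$, with $i,j\geq0$ and $1\leq l\leq r$, span $V$. It is nonempty,
since a single Jordan block has a cyclic vector.

\begin{lemma}\label{frame}
There is a surjective morphism $U\to\Q(r,d)$ whose fibers all have dimension
$d^2$.
\end{lemma}

\begin{proof}
Put $R=\Oo_{S,s}/\mathfrak m_s^d$. A choice of local parameters identifies
$R$ with $\C[\xi,\eta]/(\xi,\eta)^d$. An $\Oo_{S,s}$-module of length $d$ is
killed by $\mathfrak m_s^d$, so the points of $\Q(r,d)$ are the
$d$-dimensional quotient modules of $R^r$. Commuting nilpotent operators are
strictly triangular in a common basis, so all monomials of degree $d$ vanish
on $N$. Hence the points of $N$ are the $R$-module structures on $V$, and a
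point of $U$ is such a structure together with a surjection $R^r\to V$.

These surjections form a map $R^r\otimes\Oo_U\to V\otimes\Oo_U$ of
$R\otimes\Oo_U$-modules. This is a flat family of quotients over the reduced
scheme $U$, so it defines a morphism $U\to\Q(r,d)$. The points of $U$ over a
quotient $R^r\to A$ are obtained by transporting the module structure and the
generators of $A$ along linear isomorphisms $A\to V$. Distinct isomorphisms
give distinct points, because a module map is determined by its values on
generators. Each fiber is therefore a free $GL(V)$-orbit.
\end{proof}

The heart of the argument is the following bound.

\begin{lemma}\label{lower}
Every irreducible component of $N$ has dimension at least $d^2-1$.
\end{lemma}

Before proving it, we deduce the theorem.

\bigskip

\noindent\emph{Proof of the Main Theorem:}

An irreducible component of $N$ is the closure of some $N_\lambda$. If
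$\lambda$ has $k$ parts, Lemmas \ref{lower} and \ref{strata}(ii) give
$$
d^2-1\leq\dim N_\lambda\leq d^2-k.
$$
Hence $k=1$, that is, $\lambda=(d)$. So $N$ has exactly one component, and
$\dim N=d^2-1$. The nonempty open subset $U\subset N\times V^r$ is then
irreducible of dimension $d^2-1+rd$. By Lemma \ref{frame}, $\Q(r,d)$ is
irreducible of dimension $rd-1$. \qed

\bigskip

\noindent\emph{Proof of Lemma \ref{lower}:}

Call $z\in\End(V)$ \emph{regular} if it has a cyclic vector, or equivalently,
if it has one Jordan block for each eigenvalue. This is a Zariski open
condition. For regular $z$, the powers $1,z,\dots,z^{d-1}$ form a basis of
the space of operators commuting with $z$.

\medskip

\emph{Step 1. The ambient variety.}
Let $D\subset\End(V)$ be the irreducible hypersurface $\det z=0$. Let $P$ be
the $(d-1)$-dimensional space of polynomials $p$ in one variable with
$\deg p<d$ and $p(0)=0$. Define $Y$ to be the Zariski closure of the image of
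$$
D\times P\longrightarrow\End(V)^2,\qquad (z,p)\longmapsto(p(z),z).
$$
This map is injective on the nonempty open set where $z$ is regular. So $Y$
is an irreducible variety of commuting pairs, and
$$
\dim Y=(d^2-1)+(d-1).
$$
For $z\in D$ the characteristic polynomial has no constant term. By the
Cayley--Hamilton theorem, every nonconstant monomial in $(p(z),z)$ thus lies
in the span of $z,\dots,z^{d-1}$. Since linear dependence is a closed
condition, we conclude:
\begin{equation}\tag{$*$}
\text{any $d$ nonconstant monomials are linearly dependent at each point of
$Y$.}
\end{equation}

\medskip

\emph{Step 2. The variety $Y$ contains $N$.}
Let $(x,y)\in N$. Adding distinct scalars to the Jordan blocks of $x$ gives a
regular operator $c$ commuting with $x$. By openness of regularity,
$y+\varepsilon c=\varepsilon(c+\varepsilon^{-1}y)$ is regular for all but
finitely many $\varepsilon\in\C^*$. For such $\varepsilon$ choose an
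eigenvalue $\mu_\varepsilon$ of $y+\varepsilon c$, and put
$$
z_\varepsilon=y+\varepsilon c-\mu_\varepsilon\cdot 1.
$$
This operator is regular, lies in $D$ and commutes with $x$. Hence
$x=p_\varepsilon(z_\varepsilon)$ for a polynomial $p_\varepsilon$ of degree
less than $d$. The nilpotent operator $x$ acts on $\ker z_\varepsilon\neq0$
by the scalar $p_\varepsilon(0)$, so $p_\varepsilon(0)=0$. Thus
$(x,z_\varepsilon)\in Y$.

Now let $\varepsilon\to0$. Since $y$ is nilpotent, $\mu_\varepsilon\to0$, and
so $z_\varepsilon\to y$. As $Y$ is also closed in the classical topology,
$(x,y)\in Y$.

\medskip

\emph{Step 3. The trace equations.}
Let $X$ be an irreducible component of $N$. It contains some $N_\lambda$, so
by Lemma \ref{strata}(iii) there are nonconstant monomials
$m_1,\dots,m_{d-1}$ which are linearly independent at a point of $X$. Let
$Y^\circ\subset Y$ be the open set where they are linearly independent. We
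claim that
$$
N\cap Y^\circ=\{(x,y)\in Y^\circ \;:\;
\tr m_1(x,y)=\dots=\tr m_{d-1}(x,y)=0\}.
$$
At a point of $N$ every nonconstant monomial is nilpotent, hence traceless.
Conversely, at a point $(x,y)\in Y^\circ$ all the powers $x^n$ and $y^n$,
$n\geq1$, are linear combinations of the $m_i(x,y)$, by $(*)$. If the $d-1$
traces vanish, then $\tr x^n=\tr y^n=0$ for all $n\geq1$, and $x$ and $y$ are
nilpotent by Newton's identities. This proves the claim.

By Step 2, $N\cap Y^\circ$ is an open subset of $N$ which meets $X$.
Therefore $X\cap Y^\circ$ is one of its irreducible components. We have just
seen that $N\cap Y^\circ$ is the zero set of $d-1$ regular functions on the
irreducible variety $Y^\circ$, so Krull's theorem gives
$$
\dim X\geq\dim Y-(d-1)=d^2-1,
$$
as required. \qed

\end{document}
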